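\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
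\def\dashint{\Xint-}

\begin{document}

\title[Branch sets in equiregular subRiemannian manifolds]
{Branch sets of quasiregular mappings between equiregular subRiemannian
manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Nicolussi Golo, Williams and Xuan
that the branch set of a weakly metrically quasiregular mapping between
equiregular subRiemannian manifolds, and the image of this set, have measure
zero. Apart from basic measure theory and degree theory, we use only the
Ball-Box Theorem and the Poincar\'e inequality. The mapping is never
differentiated, and no Sobolev regularity or Lusin condition is needed. The
topological step consists in summing a coordinate chart over the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $M$ and $N$ denote equiregular subRiemannian manifolds with the same
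homogeneous dimension $Q\geq2$. Each carries its subRiemannian distance $d$ and
its Popp volume $\Vol$. By a \emph{branched cover} $f\colon M\to N$ we mean a
continuous open map with discrete fibers whose local index $i(x,f)$ is positive
at every point. As the notion of index presupposes, $M$ and $N$ have the same
topological dimension $n$, and $n\geq2$ because $Q\geq 2$. The \emph{branch set}
$\mathcal B_f$ consists of the points at which $f$ is not a local homeomorphism.
Put
\[
L_f(x,r)=\sup_{z\in\overline B(x,r)}d(f(x),f(z)),\qquad
l_f(x,r)=\inf_{z\in\partial B(x,r)}d(f(x),f(z)),
\]
and
\[
h_f(x)=\liminf_{r\to0}\frac{L_f(x,r)}{l_f(x,r)}.
\]
A branched cover is \emph{weakly metrically quasiregular} if $h_f<\infty$
everywhere and $h_f\leq H$ almost everywhere for some constant $H$. With the
upper limit in place of the lower limit one obtains the \emph{metrically
quasiregular} mappings.

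For quasiregular mappings of Euclidean domains it is classical that
$\mathcal B_f$ and $f(\mathcal B_f)$ are null sets \cite{mrv69,r93}. Sarvas
\cite{s75}, Bonk and Heinonen \cite{bh04}, and Onninen and Rajala \cite{or09}
refined this to dimension and porosity estimates. In the subRiemannian setting,
F\"assler, Lukyanenko and Peltonen \cite{flp16} made the nullity of both sets
part of their definition, and expected it to be automatic
\cite[Remark 1.2]{flp16}. Guo and Williams \cite{gw-note,gw-por} confirmed the
expectation. Guo, Nicolussi Golo, Williams and Xuan gave a second proof, and
stated the result in the following form \cite[Theorem A]{gnwx}.

\begin{thmA}\label{thm:A}
Every weakly metrically quasiregular mapping $f\colon M\to N$ satisfies
\[
\Vol_M(\mathcal B_f)=\Vol_N(f(\mathcal B_f))=0.
\]
\end{thmA}

Both earlier routes to Theorem~\ref{thm:A} are long. The proof in \cite{gnwx}
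requires a Stepanov theorem for Pansu differentials on manifolds, together with
the Sobolev regularity of $f$, Lusin's Condition $N$ and the positivity of the
Jacobian. The proof in \cite{gw-por} uses nerves and controlled extensions from
quantitative topology. It also assumes that the \emph{upper} limit is finite, so
to reach Theorem~\ref{thm:A} one must add the equivalence of the definitions of
quasiregularity from \cite{gw-pull}.

Our purpose is to prove Theorem~\ref{thm:A} without any of these tools. Call a
set $A$ \emph{porous} if there is $\alpha>0$ such that, for each $x\in A$ and
all sufficiently small $r$, the set $B(x,r)\setminus A$ contains a ball of
radius $\alpha r$. Theorem~\ref{thm:A} will follow from the Lebesgue density
theorem and the next statement.

\begin{thmA}\label{thm:B}
If $f\colon M\to N$ is weakly metrically quasiregular, then each
$x_0\in\mathcal B_f$ has an open neighborhood $U$ for which the set
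$S=\{x\in U: i(x,f)=i(x_0,f)\}$ and its image $f(S)$ are porous.
\end{thmA}

The proof plays two facts against each other. First, the preimage of a small
ball centered on $f(S)$ is roughly a ball, so a fiber that passes close to $S$
is small. This comes straight from the definition of $h_f$, through one finite
covering and the Poincar\'e inequality. Second, there are large fibers at every
scale around a point of $S$. Otherwise, summing a chart over the fibers would
give a map $g$ for which $g\circ f$ has degree $\pm1$, whereas this degree is a
multiple of $i(x_0,f)\geq2$. The large fibers then mark the holes in $S$ and
in $f(S)$.

\begin{remark}\label{rmk:credit}
The closest earlier argument is that of \cite{gw-por}, and we borrow several
known ideas. Sorting branch points by their index goes back to \cite{s75}. Lower
bounds for the size of fibers originate with Newman \cite{n31} and
McAuley--Robinson \cite{mr83}, and were used to prove porosity in
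\cite{bh04,gw-por,l19,z26}. In \cite{gw-por} and \cite[Proposition 5.4]{z26}
such bounds come from an approximate inverse of $f$ built over the skeleta of a
complex; the latter ends with the same divisibility contradiction as ours. We
replace that construction by the index-weighted sum over fibers, itself a
classical device \cite{r93,or09}. Theorem~\ref{thm:round} below is a form of the
familiar bound on the inverse linear dilatation \cite{mrv69,or09,gw-pull}. Our
covering is a finite version of those in \cite{hk95,bkr07,w14,gw-pull}, and the
choice of a good sphere followed by telescoping is in the manner of
\cite{hk98,hk00}.

What is offered here is the short proof, not the statements. The longer proofs
yield more: almost everywhere differentiability in \cite{gnwx}, and more general
spaces and constants independent of the index in \cite{gw-por}. We neither use
nor reprove those results.
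\end{remark}

Section~\ref{sec:prelim} lists the standard facts that we use. The two facts
described above are proved in Sections~\ref{sec:analytic}
and~\ref{subsec:newman}, and are combined in Section~\ref{subsec:porosity}.

\section{Preliminaries}\label{sec:prelim}

We write $|A|$ for the volume of $A$, and $u_A=\dashint_Au$ for the mean of $u$
over $A$. Balls are open, and $\lambda B(p,r)=B(p,\lambda r)$. Since $d$ is a
length metric, balls are connected and $\partial B(p,r)=\{z:d(p,z)=r\}$.

\subsection{Equiregular subRiemannian manifolds}\label{subsec:geometry}

Near a given point of $M$, choose an orthonormal horizontal frame
$X=(X_1,\dots,X_\ell)$. Complete it by iterated brackets to a frame
$Y_1,\dots,Y_n$ adapted to the flag of the distribution, and let $d_j$ be the
degree of $Y_j$, so that $Q=\sum_j d_j$. The exponential coordinates
$\xi^p=(\xi^p_1,\dots,\xi^p_n)$ at $p$ are the local inverse of
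$\tau\mapsto\exp(\sum_j\tau_jY_j)(p)$. On a small neighborhood $\Omega$ of the
given point, each $\xi^p$ with $p\in\Omega$ is a chart, and $\xi^p(z)$ is smooth
in $(p,z)$. Set
\[
\|z\|_p=\max_j|\xi^p_j(z)|^{1/d_j}.
\]

If $\Omega$ is small enough, the following two classical results hold with one
constant $C$, for all $p,z\in\Omega$ and all $B=B(p,r)$ with
$r\leq\diam\Omega$. The first is the \emph{Ball-Box Theorem}, in its uniform
version at regular points (\cite{nsw85}, \cite[Chapter 2]{j14}):
\begin{equation}\label{eq:ballbox}
C^{-1}d(p,z)\leq\|z\|_p\leq Cd(p,z),\qquad C^{-1}r^Q\leq|B|\leq Cr^Q.
\end{equation}
The second is Jerison's \emph{Poincar\'e inequality} (\cite{j86}; see also
\cite[Section 11]{hk00}): if $v$ is locally $d$-Lipschitz on $2B$, then
\begin{equation}\label{eq:poincare}
\dashint_B|v-v_B|\leq Cr\,\dashint_{2B}|Xv|.
\end{equation}

We record a standard consequence of \eqref{eq:ballbox}.

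\begin{lemma}\label{lem:coordinates}
After shrinking $\Omega$, we have for all $p,z,w\in\Omega$
\begin{equation}\label{eq:coordinates}
|\xi^p_j(z)-\xi^p_j(w)|\leq C\big(\|z\|_p+d(z,w)\big)^{d_j-1}d(z,w),
\end{equation}
and $\|\cdot\|_p$ is $C$-Lipschitz on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:ballbox}, the smooth function
$\tau\mapsto\xi_j^p(e^{\tau_mX_{i_m}}\cdots e^{\tau_1X_{i_1}}p)$ is
$O(|\tau|^{d_j})$. Hence the derivatives $X_{i_1}\cdots X_{i_m}\xi^p_j$ of order
$m<d_j$ vanish at $p$. Those of order $d_j$ are bounded uniformly in $p$.
Integrating $d_j-1$ times along shortest curves from $p$ gives
$|X\xi^p_j|\leq Cd(p,\cdot)^{d_j-1}$. One more integration, along a shortest
curve from $z$ to $w$, gives \eqref{eq:coordinates}.

If $\|w\|_p<\|z\|_p$, then $d(z,w)\leq C\|z\|_p$. Choosing $j$ with
$|\xi^p_j(z)|=\|z\|_p^{d_j}$, we get
\[
\|z\|_p^{d_j-1}\big(\|z\|_p-\|w\|_p\big)\leq|\xi^p_j(z)|-|\xi^p_j(w)|
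\leq C\|z\|_p^{d_j-1}d(z,w).\qedhere
\]
\end{proof}

The same notation and facts apply to $N$.

\subsection{Branched covers}\label{subsec:covers}

We use the following properties of a branched cover $f$; see
\cite[Section I.4]{r93}. A point $x$ belongs to $\mathcal B_f$ exactly when
$i(x,f)\geq2$. Every point $x_0$ has arbitrarily small \emph{normal
neighborhoods}: domains $U\ni x_0$ such that $f\colon U\to V=f(U)$ is proper and
\begin{equation}\label{eq:index}
\sum_{z\in U\cap f^{-1}(y)}i(z,f)=i(x_0,f)\qquad\text{for all }y\in V.
\end{equation}

For the proof of Theorem~\ref{thm:B}, fix a weakly metrically quasiregular
$f$, a point $x_0$ of index $k\geq2$, and a normal neighborhood $U$ of $x_0$. We
take $U$ so small that $U$ and $V$ are relatively compact in neighborhoods as in
Section~\ref{subsec:geometry}. \emph{From now on, preimages are taken in $U$.}
The positive constants $C$ and $c$ may change from line to line. They depend
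only on $k$, $H$ and the data of Section~\ref{subsec:geometry}.

If $W\subset N$ is a domain, then
\begin{equation}\label{eq:onto}
f(D)=W\quad\text{for every component $D$ of $f^{-1}(W)$ with $D\Subset U$},
\end{equation}
because $f(D)=f(\overline D)\cap W$ is both open and closed in $W$.

Let $S=\{x\in U:i(x,f)=k\}$. By \eqref{eq:index}, the index is upper
semicontinuous and at most $k$ on $U$. So $S$ is closed in $U$, and $f(S)$ is
closed in $V$. Also by \eqref{eq:index}, $f^{-1}(f(a))=\{a\}$ for $a\in S$. For
such $a$ put
\[
U(a,s)=f^{-1}\big(B(f(a),s)\big),\qquad
\rho(a,s)=\dist\big(a,M\setminus U(a,s)\big).
\]
By properness, $U(a,s)$ shrinks to $a$ as $s\to0$. If $B(f(a),s)\Subset V$, then
$U(a,s)$ is connected, since each of its components contains $a$ by
\eqref{eq:onto}.

Finally, for a continuous function $\psi$ on $U$ define
\[
f_*\psi(y)=\sum_{z\in f^{-1}(y)}i(z,f)\psi(z),\qquad y\in V.
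\]
This function is continuous, as one sees by applying \eqref{eq:index} to small
disjoint normal neighborhoods of the points of a fiber. The positive functional
$\psi\mapsto\int_Vf_*\psi$ on $C_c(U)$ defines a Radon measure $\mu$ on $U$, and
\begin{equation}\label{eq:mu}
|f(A)|\leq\mu(A)\leq k|f(A)|\qquad\text{for every open }A\subset U.
\end{equation}

\section{Analytic estimates for quasiregular mappings}\label{sec:analytic}

In this section we show that the sets $U(a,s)$ are roughly balls.

\begin{theorem}\label{thm:round}
There is a constant $\Lambda\geq1$ with the following property. For every
$x\in S$ there is $s_0>0$ such that
\[
U(a,2s)\subset B\big(a,\Lambda\rho(a,s)\big)
\qquad\text{whenever }a\in S\cap U(x,s_0)\text{ and }0<s\leq s_0.
\]
\end{theorem}

\subsection{A discrete Poincar\'e inequality}

We first rewrite \eqref{eq:poincare} so that it applies to functions that are
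only continuous.

\begin{lemma}\label{lem:discrete}
Let $u\colon U\to\R$ be continuous, and let $B$ be a ball of radius $r$ with
$3B\Subset U$. If $2B$ is covered by finitely many balls $B_i=B(x_i,r_i)$ with
$x_i\in\overline{2B}$ and $r_i\leq r$, then
\[
\dashint_B|u-u_B|\leq C\sum_i\Big(\frac{r_i}{r}\Big)^{Q-1}\osc_{B_i}u .
\]
\end{lemma}

\begin{proof}
Let $\psi_i\colon M\to[0,1]$ be $r_i^{-1}$-Lipschitz, equal to $1$ on $B_i$ and
to $0$ outside $2B_i$. For $\tau\in\R$, let $\chi_\tau=\one_{\{u>\tau\}}$ and
$I_\tau=\{i:\tau\in u(B_i)\}$. Let $v_\tau$ be the maximum of $\chi_\tau$ and
the functions $\psi_i$, $i\in I_\tau$. Near a point of $2B$ where $u=\tau$ we
have $v_\tau\equiv1$, and near any other point $\chi_\tau$ is constant. Thus
$v_\tau$ is locally Lipschitz on $2B$, and almost everywhere there
\[
|Xv_\tau|\leq\sum_{i\in I_\tau}r_i^{-1}\one_{2B_i},\qquad
|v_\tau-\chi_\tau|\leq\sum_{i\in I_\tau}\one_{2B_i}.
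\]
By \eqref{eq:ballbox}, \eqref{eq:poincare} and $r_i\leq r$,
\[
\dashint_B|\chi_\tau-(\chi_\tau)_B|
\leq Cr\,\dashint_{2B}|Xv_\tau|+2\,\dashint_B|v_\tau-\chi_\tau|
\leq C\sum_{i\in I_\tau}\Big(\frac{r_i}{r}\Big)^{Q-1}.
\]
Now integrate in $\tau$, using
$u-u_B=\int_\R\big(\chi_\tau-(\chi_\tau)_B\big)\,d\tau$.
\end{proof}

\subsection{Mean oscillation of quasiregular mappings}

The next proposition is the only place where the hypothesis on $h_f$ enters.

\begin{proposition}\label{prop:mean}
Let $W\subset V$ be open, and let $\phi\colon V\to\R$ be $1$-Lipschitz and
constant outside a compact set $K\subset W$. Then $u=\phi\circ f$ satisfies
\[
\dashint_B|u-u_B|\leq C\mu\big(3B\cap f^{-1}(W)\big)^{1/Q}
\]
for every ball $B$ with $3B\Subset U$.
\end{proposition}

\begin{proof}
Let $r$ be the radius of $B$. For $m\geq1$ choose an open set $O_m$ that
contains the null set $\{h_f>H\}$ and has $|O_m|\leq4^{-m}|B|$. The function
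$\eta=H+1+\sum_m\one_{O_m}$ is lower semicontinuous, and
$\int_{3B}\eta^2\leq Cr^Q$. Since $h_f$ is finite and $\eta=\infty$ on
$\{h_f>H\}$, we have $h_f<\eta$ everywhere.

\emph{Step 1: a finite covering.}
Fix $0<\delta<r$ with $2\delta<\dist(f^{-1}(K),M\setminus f^{-1}(W))$. For
$0<t<\delta$ and $x\in\overline{2B}$, let $\eta(x,t)\in[1,\infty)$ be the
minimum of $\eta$ on $\overline B(x,t)$, and set
\[
G_t=\big\{x\in\overline{2B}: L_f(x,t)<\eta(x,t)\,l_f(x,t)\big\}.
\]
The conditions $d(x,z)\leq t$ and $d(x,z)=t$ define compact subsets of
$\overline{2B}\times\overline{3B}$. Hence $L_f(\cdot,t)$ is upper
semicontinuous, while $l_f(\cdot,t)$ and $\eta(\cdot,t)$ are lower
semicontinuous. So $G_t$ is open in $\overline{2B}$. These sets cover
$\overline{2B}$, because $\eta(x,t)\to\eta(x)>h_f(x)$ as $t\to0$. Take a finite
subcover $G_{t_1},\dots,G_{t_J}$ with $t_1>\dots>t_J$.

We select balls $B_i=B(x_i,r_i)$ one at a time, always with a center that is not
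yet covered. As long as possible we take $x_i\in G_{t_1}$ and $r_i=t_1$, then
$x_i\in G_{t_2}$ and $r_i=t_2$, and so on. The centers are $t_J$-separated, so
the process stops, and then $\overline{2B}$ is covered. As the radii do not
increase,
\begin{equation}\label{eq:centers}
x_j\notin B_i\qquad\text{whenever }i\neq j.
\end{equation}
In particular the balls $\frac12B_i$ are disjoint. With $\eta_i=\eta(x_i,r_i)$,
this gives
\begin{equation}\label{eq:source}
\sum_i\eta_i^2r_i^Q\leq C\int_{3B}\eta^2\leq Cr^Q.
\end{equation}

\emph{Step 2: counting in the target.}
Write $l_i=l_f(x_i,r_i)>0$, and let $D_i$ be the component of
$f^{-1}(B(f(x_i),l_i/3))$ that contains $x_i$. It misses $\partial B_i$, so
$D_i\subset B_i$. By \eqref{eq:onto}, \eqref{eq:mu} and \eqref{eq:ballbox}, we
have $l_i^Q\leq C\mu(D_i)$.

The sets $D_i$ are disjoint. Indeed, suppose that $D_i$ meets $D_j$, where
$i\neq j$ and $l_j\leq l_i$. Then $D_i\cup D_j$ is connected and its image lies
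in $B(f(x_i),l_i)$, so it misses $\partial B_i$. This forces $x_j\in B_i$,
contrary to \eqref{eq:centers}.

Let $I$ be the set of those $i$ for which $u$ is not constant on $B_i$. For
$i\in I$ the ball $B_i$ meets $f^{-1}(K)$, and so lies in $3B\cap f^{-1}(W)$.
Therefore
\begin{equation}\label{eq:target}
\sum_{i\in I}l_i^Q\leq C\mu\big(3B\cap f^{-1}(W)\big).
\end{equation}

Since $\osc_{B_i}u\leq2\eta_il_i$ and $Q/(Q-1)\leq2$,
Lemma~\ref{lem:discrete} and H\"older's inequality give
\[
\dashint_B|u-u_B|
\leq C\sum_{i\in I}l_i\,\eta_i\Big(\frac{r_i}{r}\Big)^{Q-1}
\leq C\Big(\sum_{i\in I}l_i^Q\Big)^{\frac1Q}
\Big(\sum_i\eta_i^2\,\frac{r_i^Q}{r^Q}\Big)^{\frac{Q-1}{Q}}.
\]
We conclude by \eqref{eq:source} and \eqref{eq:target}.
\end{proof}

\subsection{Roundness of preimages of balls}

If $U(a,2s)$ reached much farther than $\rho(a,s)$, it would cross spheres
around $a$ of many different sizes. The image of each of them is large, and
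there is not enough measure $\mu$ to allow this.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The sets $U(a,3s)$ in question lie in $U(x,4s_0)$, which shrinks to $x$ as
$s_0\to0$. The boxes and balls of $M$ used below lie within distance
$C\diam U(x,4s_0)$ of $x$. We take $s_0$ so small that they are relatively
compact in $U$, and that $B(f(x),4s_0)\Subset V$. Put
\[
t_0=\inf\{\|z\|_a:z\in U\setminus U(a,s)\},\qquad
t_1=\sup\{\|z\|_a:z\in U(a,2s)\}.
\]
By \eqref{eq:ballbox} it suffices to prove $t_1\leq Ct_0$. We may assume that
$t_1>t_0$, and we must then show that $s\leq C\varepsilon$, where
\[
\varepsilon=s\big(\log(t_1/t_0)\big)^{-1/Q}.
\]

\emph{Step 1: a good sphere.}
Let $\nu$ be the restriction of $\mu$ to $U(a,3s)$. Its mass is at most $Cs^Q$
by \eqref{eq:mu}. Push $\nu$ forward from $U\setminus\{a\}$ to $\R$ by
$z\mapsto\log\|z\|_a$. By the weak type $(1,1)$ inequality, the
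Hardy--Littlewood maximal function of the resulting measure is at most
$C\varepsilon^Q$ at some point $\log t$ of the interval $(\log t_0,\log t_1)$.
That is,
\[
\nu\big(\{z:|\log\|z\|_a-\log t|\leq h\}\big)\leq C\varepsilon^Qh
\qquad\text{for all }h>0.
\]
Consider the coordinate box $P=\{\|z\|_a\leq t\}$ and its boundary
$\Sigma=\{\|z\|_a=t\}$, which is connected because $n\geq2$. Since $\|\cdot\|_a$
is $C$-Lipschitz, we can fix a small $c$ such that
\begin{equation}\label{eq:good}
\nu(B(z,3r))\leq C\varepsilon^Q\,r/t
\qquad\text{for all }z\in\Sigma\text{ and }0<r\leq ct.
\end{equation}

\emph{Step 2: the oscillation on $\Sigma$ is large.}
As $t<t_1$, the connected set $U(a,2s)$ contains a point $z_0\in\Sigma$. Let
$q=f(z_0)$, and use \eqref{eq:ballbox} to fix a constant $C_0$ with
$C_0\|\cdot\|_q\geq d(q,\cdot)$ on $V$. Define
\[
\phi=\min\{C_0\|\cdot\|_q,\,s\},\qquad u=\phi\circ f .
\]
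As $t>t_0$, the box $P$ contains both $a$ and a point outside $U(a,s)$. Their
images are at least $s$ apart, so one of them is at distance at least $s/2$ from
$q$. Now $f$ is open and $\|\cdot\|_q$ has no local maximum, so the maximum of
$\|f(\cdot)\|_q$ over $P$ is attained on $\Sigma$. Hence $\max_\Sigma u\geq s/2$.
Since $u(z_0)=0$ and $\Sigma$ is connected,
\begin{equation}\label{eq:interval}
[0,s/2]\subset u(\Sigma).
\end{equation}

\emph{Step 3: the oscillation on $\Sigma$ is small.}
The function $\phi$ is $C$-Lipschitz, and equals $s$ outside the compact subset
$\overline B(q,s)$ of $W=B(f(a),3s)$. Proposition~\ref{prop:mean}, applied to
$\phi/C$, and \eqref{eq:good} give
\[
\dashint_{B(z,r)}|u-u_{B(z,r)}|\leq C\varepsilon\,(r/t)^{1/Q}
\qquad\text{for all }z\in\Sigma\text{ and }0<r\leq ct.
\]
Let $z,w\in\Sigma$ with $d(z,w)<ct/2$. The balls
$B(z,ct)\supset B(w,ct/2)\supset B(w,ct/4)\supset\cdots$ shrink to $w$, and
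consecutive ones have comparable volume. Adding the differences of consecutive
means of $u$, we obtain
\[
|u(w)-u_{B(z,ct)}|\leq C\varepsilon\sum_{j\geq0}2^{-j/Q}\leq C\varepsilon .
\]
By \eqref{eq:ballbox}, at most $C$ balls $B(z,ct/2)$ with $z\in\Sigma$ are
needed to cover $\Sigma$. So $u(\Sigma)$ is covered by at most $C$ intervals of
length $C\varepsilon$, and \eqref{eq:interval} yields $s\leq C\varepsilon$.
\end{proof}

\section{Size of the branch set}\label{sec:branch}

\subsection{A variant of Newman's theorem}\label{subsec:newman}

The following lemma does not use quasiregularity.

\begin{lemma}\label{lem:fiber}
There is a constant $\theta\in(0,1]$ with the following property. If $x\in S$
and $B(f(x),s)\Subset V$, then some $z\in U$ satisfies
\[
d(f(x),f(z))=s\qquad\text{and}\qquad\diam f^{-1}(f(z))\geq\theta\,d(x,z).
\]
\end{lemma}

\begin{proof}
Write $W=B(f(x),s)$, $D=f^{-1}(W)$ and $\xi=\xi^x$, and consider the continuous
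map
\[
g=(f_*\xi_1,\dots,f_*\xi_n)\colon V\to\R^n .
\]
Suppose that no point has the required properties. Given
$z\in f^{-1}(\partial W)$, choose $j$ with $|\xi_j(z)|=\|z\|_x^{d_j}>0$. Every
$w\in f^{-1}(f(z))$ satisfies $d(z,w)\leq C\theta\|z\|_x$. If $\theta$ is small
enough, \eqref{eq:coordinates} then gives $|\xi_j(w)-\xi_j(z)|<|\xi_j(z)|$. So
all the numbers $\xi_j(w)$ have the sign of $\xi_j(z)$, and so does their
weighted sum $g_j(f(z))$.

It follows that $g\neq0$ on $\partial W$, and that the straight-line homotopy
from $\xi$ to $g\circ f$ omits $0$ on $\partial D\subset f^{-1}(\partial W)$.
By \eqref{eq:index}, $f\colon D\to W$ is a proper map of degree $k$ onto a
domain. The homotopy invariance and the multiplicativity of the degree (see
\cite[Section VIII.4]{d72}) give
\[
\pm1=\deg(\xi,D,0)=\deg(g\circ f,D,0)=k\deg(g,W,0).
\]
This is impossible, since $k\geq2$.
\end{proof}

\subsection{Porosity}\label{subsec:porosity}

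\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $x\in S$ and put $\beta=\theta/(2\Lambda)$. The radii $r$ and $s$ below are
taken so small that Theorem~\ref{thm:round} and Lemma~\ref{lem:fiber} apply
each time they are used.

\emph{The set $S$.}
Given a small $r>0$, let $s=L_f(x,r)$. Some point of $\overline B(x,r)$ lies
outside $U(x,s)$, so $\rho(x,s)\leq r$ and $U(x,2s)\subset B(x,\Lambda r)$.
Lemma~\ref{lem:fiber}, with radius $3s/2$, therefore gives a point $z$ with
\[
r<d(x,z)<\Lambda r\qquad\text{and}\qquad\diam f^{-1}(f(z))\geq\theta r .
\]
Let $a\in S\cap B(z,r)$ and $\sigma=d(f(a),f(z))$. Then $\sigma>0$, because the
fiber through $a$ is a single point. Since $z\notin U(a,\sigma)$,
Theorem~\ref{thm:round} gives
\[
f^{-1}(f(z))\subset U(a,2\sigma)\subset B\big(a,\Lambda d(a,z)\big),
\]
and hence $d(a,z)\geq\beta r$. Thus
$B(z,\beta r)\subset B(x,2\Lambda r)\setminus S$, and $S$ is porous.

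\emph{The set $f(S)$.}
Given a small $s>0$, let $\rho=\rho(x,s)$, and let $m$ be a positive integer.
Lemma~\ref{lem:fiber} provides points $y_0,\dots,y_{m-1}$ with
\[
d(f(x),y_j)=(1+j/m)s\qquad\text{and}\qquad\diam f^{-1}(y_j)\geq\theta\rho .
\]
Put $\sigma=s/(4m)$. The balls $B(y_j,2\sigma)$ are disjoint and lie in
$B(f(x),2s)$.

Suppose that every $B(y_j,\sigma)$ contains a point $f(a_j)$ with $a_j\in S$.
Then the sets $U(a_j,\sigma)$ are disjoint subsets of
$U(x,2s)\subset B(x,\Lambda\rho)$. Moreover,
\[
f^{-1}(y_j)\subset U(a_j,\sigma)\subset B\big(a_j,\Lambda\rho(a_j,\sigma/2)\big)
\]
by Theorem~\ref{thm:round}. So $\rho(a_j,\sigma/2)\geq\beta\rho$, and
$U(a_j,\sigma)$ contains $B(a_j,\beta\rho)$. We have found $m$ disjoint balls of
radius $\beta\rho$ in $B(x,\Lambda\rho)$, and \eqref{eq:ballbox} gives
$m\leq C(\Lambda/\beta)^Q$.

Now fix $m$ above this bound. Then one of the balls $B(y_j,s/(4m))$ lies in
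$B(f(x),2s)\setminus f(S)$, and $f(S)$ is porous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:ballbox} the volumes of $M$ and $N$ are locally doubling, so the
Lebesgue density theorem holds for them. The Borel sets $S$ and $f(S)$ of
Theorem~\ref{thm:B} are porous, so none of their points is a point of density.
Hence both are null. By the Lindel\"of property, each set
$\{x\in M:i(x,f)=k\}$ with $k\geq2$ is a countable union of such sets $S$. The
same is then true of $\mathcal B_f$, and therefore
$\Vol_M(\mathcal B_f)=\Vol_N(f(\mathcal B_f))=0$.
\end{proof}

\end{document}
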